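# Guiding Center Motion of Charged Vortices in Chern–Simons Ginzburg–Landau Theory at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive first order collective coordinate dynamics for vortices from the field equations of the Chern–Simons Ginzburg–Landau theory of the fractional quantum Hall effect, with Coulomb repulsion included, and we bound the error. No coupling has to be small or close to self-dual. We prove that quasiholes and quasielectrons of least energy exist for all couplings. When finitely many of them are a large distance $R$ apart, they move as the guiding centers of point charges $\mp1/m$. Over times of order $R^3$, in which they travel distances of order $R$, the error in their positions stays of the order of the core size. The same holds for every stable multiply wound vortex. The proof uses neither the vortex profile nor its fluctuation spectrum.

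## 1. Introduction

At filling fraction $1/m$ a two-dimensional electron gas forms an incompressible fluid whose quasiholes and quasielectrons carry a fraction $1/m$ of the electron charge [1]. In a Ginzburg–Landau description [2] these excitations are vortices of a complex order parameter. Accounts of the plateaus and of the hierarchy treat the vortices as point particles, and one would like to know that the field equations allow this.

Allen and Bordner [3] considered an order parameter with density-dependent stiffness in a fixed magnetic field. Following Lund [4], they inserted a constant-density multi-vortex ansatz into the action. They found a collective action which is first order in time and whose quantization gives lowest Landau level states. Their derivation omits the cores and has no error estimate. It also requires a tuned stiffness, and the value of the charge must be arranged through the potential. In the theory of Zhang, Hansson and Kivelson [2], a Chern–Simons field ties the charge to the winding number. There the point particle picture is familiar from formal arguments [5], and vortex profiles have been computed numerically [6].

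Less has been proved. For the neutral Gross–Pitaevskii fluid, the logarithmic point vortex law is a theorem for winding numbers $\pm1$ [7]. Widely separated magnetic vortices are understood for gradient and relativistic dynamics, by means of their linear stability [8]. For Chern–Simons dynamics the closest result is that of Demoulini and Stuart [9], who justified Manton's moduli space approximation [10] on closed surfaces. It concerns a contact interaction, vortices of one sign, no applied electric field, and the limit of self-dual coupling. On the plane, Zhao [11] recently proved well-posedness for the contact model and orbital stability near self-duality, without a law of motion.

Here we obtain a law of motion at every coupling, for both signs of vorticity, with the Coulomb force and an applied potential. We keep the stiffness term of [3], without tuning it, and add flux attachment and Coulomb repulsion. The first order kinetic term of [3] survives, and the logarithmic interaction is replaced by that of point charges $-n/m$.

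In Sec. 2 we write the Hamiltonian and an exact balance law for the vorticity. The use of vorticity moments as guiding centers is taken from [12]. In Sec. 3 we find the energy of separated vortices and prove that winding numbers $\pm1$ are always stable (Theorem 1). This combines concentration-compactness [13] with Zhislin's idea of binding by Coulomb attraction [14]. The main result, Theorem 2, is in Sec. 4. Its general scheme, in which the excess energy controls the stress, comes from [7,15]. The new ingredients are a way of cutting fields that respects the flux constraint, and energy estimates accurate to order $R^{-2}$ that need no information about the core. Sec. 5 shows that stable vortices of higher winding occur, and Appendix A solves the Cauchy problem.

## 2. The Hamiltonian and the Vorticity

### 2.1 Field equations

We set $\hbar$, the mass and the background density equal to one, so that the applied magnetic field is $\kappa=2\pi m$. Any $\kappa>0$ is allowed. Let $A$ be the sum of the applied and statistical vector potentials, and write
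$$D=\nabla-iA,\quad B=\operatorname{curl}A,\quad \rho=|\psi|^2,\quad \sigma=\rho-1,\quad j=\operatorname{Im}\bar\psi D\psi,\quad a^\perp=(-a_2,a_1).$$
Flux attachment is the constraint
$$B=-\kappa\sigma. \tag{2.1}$$
The Hamiltonian is $H=E+\int V\sigma$, where $V$ is a smooth applied potential of compact support and
$$E=\int\Big[\tfrac12f(\rho)|D\psi|^2+U(\rho)\Big]+\frac\lambda2\langle\sigma,\sigma\rangle,\qquad \langle\sigma,\sigma'\rangle=\iint\frac{\sigma(x)\sigma'(y)}{|x-y|}. \tag{2.2}$$
We assume that $\lambda>0$, that $f$ and $U$ are smooth, and that $f$ and $U/\sigma^2$ are bounded above and below by positive constants. The *standard model* has $f=1$ and $U=g\sigma^2/2$ with $g>0$.

With $D_t=\partial_t-iA_0$ and $\Phi=\lambda|x|^{-1}*\sigma+V$, the equations of motion are
$$iD_t\psi=\mathcal N\equiv-\tfrac12D\cdot(fD\psi)+\big[\tfrac12f'|D\psi|^2+U'+\Phi\big]\psi,\qquad \partial_tA-\nabla A_0=\kappa f j^\perp. \tag{2.3}$$

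The local energy density is comparable to
$$h=|D\psi|^2+\sigma^2 .$$
A *configuration* $u=(\psi,A)$ is a pair in $H^1_{\rm loc}$ obeying (2.1), with $\int h<\infty$, taken modulo gauge transformations. It is *vacuum* where $h=0$. We write $\Omega(X,s)$ for the disc of center $X$ and radius $s$. Positive constants $c,C$ may depend on the model and on an upper bound $M$ for $\int h$.

### 2.2 The vorticity

The gauge invariant vorticity is
$$\omega=\operatorname{curl}j+B=2\operatorname{Im}\overline{D_1\psi}\,D_2\psi+\kappa\sigma^2 .$$
Since $|\psi|\le1+|\sigma|$, we have
$$|\omega|\le Ch,\qquad |j|\le\sqrt h+h. \tag{2.4}$$
If $\psi$ does not vanish on the boundary of a region $S$, Stokes' theorem gives
$$\int_S\omega=2\pi\,\mathrm{wind}(\psi,\partial S)+\oint_{\partial S}\frac\sigma\rho\,j\cdot dl . \tag{2.5}$$
On a circle or rectangle of length at least one, $\sup(|\psi|-1)^2\le C\oint h$. So when $\oint h$ is small, the last term of (2.5) is $O(\oint h)$. Taking large circles with $\oint h\to0$ shows that $\int\omega=2\pi n$ for an integer $n$, the winding number. The constraint can be written as
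$$\kappa\int\varphi\,\sigma=-\int(\omega+j\cdot\nabla^\perp)\varphi \tag{2.6}$$
for test functions $\varphi$. Thus winding number $n$ goes with the charge
$$q_n=-2\pi n/\kappa=-n/m .$$

Let $\Pi_{ab}=f\operatorname{Re}\overline{D_a\psi}D_b\psi$. Commuting covariant derivatives in (2.3) gives, up to gradients,
$$\partial_tj_b=2\operatorname{Re}\bar{\mathcal N}D_b\psi-\kappa\rho fj^\perp_b,\qquad 2\operatorname{Re}\bar{\mathcal N}D_b\psi=-\partial_a\Pi_{ab}-Bfj_b^\perp-\sigma\partial_b\Phi .$$
Because $B+\kappa\rho=\kappa$, the two Lorentz terms add to $-\kappa fj^\perp$, and this cancels against $\partial_tA$ in $\partial_t(j+A)$. Taking the curl, we find for every test function $\varphi(x,t)$
$$\frac d{dt}\int\varphi\,\omega=\int\omega\,\partial_t\varphi-\int\Pi_{ab}\,\partial_aZ_b+\int\sigma\,Z\cdot\nabla\Phi,\qquad Z=\nabla^\perp\varphi. \tag{2.7}$$
Here $\nabla\Phi\in L^2$, since $\nabla|x|^{-1}*\sigma$ is a multiple of the Riesz transform of $\sigma$.

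By a *solution* we shall mean a solution of (2.3) which conserves $H$, obeys (2.7), and has $h$ and $\omega$ continuous in time with values in $L^1$. For the standard model, Appendix A constructs such solutions for all time.

### 2.3 Coulomb integrals

Away from the cores, (2.6) says that the charge density is nearly a derivative. We now turn this into an estimate.

Call a kernel *of Coulomb type* if it is a sum $G=G_s+G_l$ with
$$|G_s|\le\frac{C\,1_{|x-y|\le1}}{|x-y|},\qquad |\partial_x^\alpha\partial_y^\beta G_l|\le\frac C{(1+|x-y|)^{1+|\alpha|+|\beta|}}\quad(|\alpha|,|\beta|\le1).$$
The kernel $1/|x-y|$ is an example. For triples of functions $F=(\sigma,j,\omega)$ define
$$Q_G(F,F')=\iint G_s\,\sigma\sigma'+\kappa^{-2}\iint(\omega+j\cdot\nabla_x^\perp)(\omega'+j'\cdot\nabla_y^\perp)G_l ,$$
where unprimed functions depend on $x$ and primed ones on $y$.

We say that $F$ has *size* at most $S$ if
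$$\|\sigma\|_2^2+\|\omega\|_1+\|j_1\|_1+\|j_2\|_2^2\le S$$
for some splitting $j=j_1+j_2$. By (2.4), the triple of a configuration restricted to any set has size at most $C\int h$, the integral being over that set.

If $F$ and $F'$ have sizes $S,S'\le CM$ and supports a distance $\ell\ge0$ apart, then
$$|Q_G(F,F')|\le\frac{C\sqrt{SS'}}{1+\ell}. \tag{2.8}$$
This follows term by term from Young's inequality. Indeed, on $|x|\ge\ell$, the $L^\infty$ norm of $(1+|x|)^{-1}$, the $L^2$ norm of $(1+|x|)^{-2}$ and the $L^1$ norm of $(1+|x|)^{-3}$ are all $O(1/(1+\ell))$.

For compactly supported triples obeying (2.6), $Q_G$ equals $\iint G\sigma\sigma'$. In general we define this integral by inserting cutoffs $\chi_L=\chi(x/L)$ and letting $L\to\infty$. The limit is again $Q_G$, because $\chi_L\sigma$ belongs to the triple $(\chi_L\sigma,\chi_Lj,\chi_L\omega+j\cdot\nabla^\perp\chi_L)$, whose difference from $F$ has size tending to zero. In particular $\langle\sigma,\sigma\rangle=(2\pi)^{-1}\int|\hat\sigma|^2/|k|$ is finite and nonnegative.

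Finally, suppose that $\varphi$ is supported in a disc of radius $CR$, with $R\ge1$, $|\varphi|\le1$ and $|\nabla\varphi|\le1/R$. Then a triple of size $S\le CM$ obeying (2.6) has
$$\Big|\int\varphi\,\sigma\Big|\le C\sqrt S. \tag{2.9}$$

## 3. The Collective Coordinate Energy

### 3.1 Cutting a configuration

A cutoff applied directly to the fields would violate (2.1). We use the following construction instead.

**Lemma 1.** *Take a circle of radius $s\ge2$ on which $u$ has $H^1$ traces and $\beta=\oint h$ is small. There are configurations $u'$ and $u''$ such that $u'$ agrees with $u$ inside the circle and is vacuum beyond radius $s+1$, while $u''$ agrees with $u$ outside the circle and is vacuum within radius $s-1$. Each of the two added collars has $\int h\le C\beta$, and the winding numbers of $u'$ and $u''$ add up to that of $u$.*

*Proof.* Let $z$ be arclength on the circle and $y$ the signed distance from it. The area element is $J\,dy\wedge dz$ with $J=1+y/s$. On the circle write $\psi=\sqrt{1+\sigma_0}\,e^{i\theta(z)}$, and let $w_0=\partial_z\theta-A_z$ be the tangential velocity. Then $\|\sigma_0\|_{H^1}^2+\|w_0\|_2^2\le C\beta$. Put
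$$\bar w(z)=\int_0^1w_0(z+\tau)\,d\tau,\qquad b(z)=-\int_0^1(1-\tau)\,w_0(z+\tau)\,d\tau .$$
These satisfy $w_0=\bar w+\partial_zb$ and $\|\bar w\|_{H^1}^2+\|b\|_{H^1}^2\le C\beta$. Choose $\chi(y)$ smooth, supported in $(-1,1)$ and equal to one near $0$. Define
$$w=d(\chi b)+\chi\,(\bar w+\kappa y\sigma_0)\,dz,\qquad \tilde\sigma=\frac{\chi'\bar w+\kappa(y\chi)'\sigma_0}{\kappa J}.$$
Then $\operatorname{curl}w=\kappa\tilde\sigma$, and at $y=0$ we have $w_z=w_0$ and $\tilde\sigma=\sigma_0$. Also $\sup|\tilde\sigma|\le C\sqrt\beta$. Hence
$$\tilde\psi=\sqrt{1+\tilde\sigma}\,e^{i\theta(z)},\qquad \tilde A=d\theta-w$$
obey (2.1), and they match $\psi$ and the tangential part of $A$ on the circle. Their density $h=|\nabla|\tilde\psi||^2+|\tilde\psi|^2|w|^2+\tilde\sigma^2$ vanishes for $|y|\ge1$ and has integral at most $C\beta$.

Using these fields for $y>0$ gives $u'$. Using them for $-1<y<0$ gives $u''$ outside radius $s-1$. There we remove the winding of $\theta$ by a singular gauge transformation, and we fill the hole with a pure gauge.

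The glued vector potentials have curl in $L^2$, so a gauge transformation returns them to $H^1_{\rm loc}$. The winding numbers add because they are integers and $\int(\omega'+\omega''-\omega)=O(\beta)$. ∎

In the other direction, let $u_1,\dots,u_N$ be vacuum outside disjoint discs. Their *product* $(\prod\psi_k,\sum A_k)$ is a configuration for which $\sigma$, $j$, $\omega$ and the local energy density are additive.

**Lemma 2.** *Let $r$ be large and let $Y_1,\dots,Y_N$ be at least $10r$ apart. Write $\varepsilon(s)$ for the integral of $h$ outside $\bigcup\Omega(Y_k,s)$. One can cut $u$ at radii $s_k\in[r,2r-1]$ about the $Y_k$ so that the inner pieces $u_k$ have collars with $\int h\le C\varepsilon(r)/r$, and*
$$E(u)\ge\sum_kE(u_k)+\lambda\sum_{k<l}\langle\sigma_k,\sigma_l\rangle+c\,\varepsilon_{\rm out}-Cr^{-1/3}\varepsilon(r/2)-Cr^{-2}. \tag{3.1}$$
*Here $\varepsilon_{\rm out}$ is the integral of $h$ outside $\bigcup\Omega(Y_k,s_k)$. The remainder $F_*=F-\sum F_k$ vanishes in these discs and has size $S_*\le C(\varepsilon_{\rm out}+\varepsilon(r)/r)$.*

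*Proof.* By averaging, choose $s_k$ so that the circle has $\oint h\le C\varepsilon(r)/r$ and the shell $s_k-r^{1/3}<|x-Y_k|<s_k$ has $\int h\le Cr^{-2/3}\varepsilon(r/2)$. Lemma 1 gives the pieces and the bound on $S_*$. The local energy of $u$ exceeds the sum of the local energies of the $u_k$ by at least $2c\,\varepsilon_{\rm out}-C\varepsilon(r)/r$.

In the Coulomb energy put $\sigma=\sum\sigma_k+\sigma_*$ and drop $\langle\sigma_*,\sigma_*\rangle\ge0$. To bound the cross terms, divide $F_k$ into three parts:

- the part in $\Omega(Y_k,r/2)$, of size $CM$, at distance at least $r/2$ from the support of $F_*$;
- the part between this disc and the shell, of size $C\varepsilon(r/2)$, at distance at least $r^{1/3}$;
- the shell together with the collar, of size $Cr^{-2/3}\varepsilon(r/2)$.

Since $S_*\le C\varepsilon(r/2)$, the estimate (2.8) gives
$$|\langle\sigma_k,\sigma_*\rangle|\le Cr^{-1}\sqrt{S_*}+Cr^{-1/3}\varepsilon(r/2).$$
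The first term is at most an arbitrarily small multiple of $S_*$ plus $Cr^{-2}$, and (3.1) follows. ∎

Winding cannot be spread thinly over the plane.

**Lemma 3.** *For each $M$ there is $\eta_0>0$ such that a configuration with $\int h\le M$ and nonzero winding number has $\int h\ge\eta_0$ on some unit disc.*

*Proof.* Suppose $\int h\le\eta_0$ on all unit discs, and let $\nu=|\psi|-1$. The Sobolev inequality on unit squares gives $\int\nu^4\le CM\eta_0$. In every second vertical strip of unit width, choose a line on which the integrals of $h$ and of $\nu^4$ are at most three times their integrals over the strip. Do the same horizontally. On these lines
$$\sup|\nu|^3\le3\|\nu\|_4^2\|\nu'\|_2\le CM\sqrt{\eta_0}.$$
If $\eta_0$ is small, both integrals in (2.5) are small for each cell of this grid, so every cell has winding zero. So does every rectangle made of cells. Large rectangles have $\oint h\to0$, and therefore $n=0$. ∎

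### 3.2 Stable vortices

Let $E_n$ be the infimum of $E$ over configurations of winding number $n$. We have $E_0=0$, and $E_n\ge c|n|$ by (2.4).

To see that $E_n$ is finite, take
$$\psi=\phi(|x|)e^{in\vartheta},\qquad \kappa\int(1-\phi^2)=2\pi n, \tag{3.2}$$
with $\phi=0$ near the origin and $\phi=1$ far away. With the azimuthal $A$ determined by (2.1), this is vacuum outside a disc.

By Lemma 2 with $N=1$, there are configurations arbitrarily close in energy to $E_n$ which are vacuum outside a disc. Products of these at large separation show that $E_{k+l}\le E_k+E_l$. We call $n\ne0$ **stable** if
$$E_n<E_k+E_{n-k}\quad\text{for all }k\ne0,n .$$
The *excess* of a configuration of winding number $n$ is $\delta=E(u)-E_n$.

**Lemma 4.** *Let $n$ be stable. If $u$ has winding number $n$ and sufficiently small excess $\delta$, there is a point $X$ such that*
$$\int_{|x-X|>s}h\le C(s^{-2}+\delta)\quad\text{for all }s>0. \tag{3.3}$$
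*Moreover, $E_n$ is attained.*

*Proof.* We first show that every minimizing sequence $u_i$ has a subsequence whose densities $h_i$ are tight after translation. By Lemma 3 we may assume that $\int_{\Omega(0,1)}h_i\ge\eta_0$. Pass to a subsequence along which $h_i$ converges vaguely and $\int h_i$ converges. Suppose that an amount $\mu>0$ escapes to infinity.

Choose $r_i\to\infty$ so slowly that the integral of $h_i$ over $r_i/2<|x|<2r_i$ tends to zero and the integral over $|x|>2r_i$ tends to $\mu$. Apply Lemma 1 to a circle of radius between $r_i+1$ and $2r_i-1$ with $\beta\to0$. Then $F_i-F_i'-F_i''$ has size tending to zero. Splitting $F_i'$ at radius $r_i/2$ and using (2.8), we also find $\langle\sigma_i',\sigma_i''\rangle\to0$. Hence
$$E(u_i')+E(u_i'')\to E_n ,$$
and both terms stay bounded away from zero. The two winding numbers are bounded, so we may take them to be constant. If one is zero, the other is $n$, which contradicts the definition of $E_n$. If neither is zero, stability is contradicted. This proves tightness.

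It follows that, given $\eta'>0$, there is a radius $s_0$ such that every $u$ of sufficiently small excess has $\varepsilon(s_0)\le\eta'$ about some point $X$. Fix $\eta'$ small. For large $r$, the piece cut out about $X$ by Lemma 2 then has winding number $n$, and so has energy at least $E_n$. Thus (3.1) gives
$$c\,\varepsilon(2r)\le\delta+Cr^{-2}+Cr^{-1/3}\varepsilon(r/2).$$
For all $s$ above a fixed value this implies $\varepsilon(4s)\le\frac1{32}\varepsilon(s)+C(\delta+s^{-2})$. Iteration yields (3.3).

Finally, center a minimizing sequence at $X=0$. Use the Coulomb gauge with $\|\nabla A\|_2=\kappa\|\sigma\|_2$ and with $A$ of mean zero on the unit disc. Then $A$ and $\psi$ are bounded in $H^1_{\rm loc}$. A weak limit obeys (2.1), and each term of (2.2) is lower semicontinuous. The vorticities $\operatorname{curl}j_i+B_i$ converge as distributions, and their tails are controlled by (3.3). So the limit has winding number $n$ and is a minimizer. ∎

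### 3.3 Interaction and binding

From far away, a vortex of small excess looks like a point charge.

**Lemma 5.** *Let $u$ have winding number $n$ and excess $\delta\le1$. Suppose that it obeys (3.3) and is vacuum outside $\Omega(X,3r)$, where $r\ge1$. Then*
$$\int|x-X|\,h\le C(1+r\delta). \tag{3.4}$$
*If $|\nabla^p\varphi|\le r^{-p}$ on that disc for $p=0,1,2$, then*
$$\Big|\int\varphi\,\sigma-q_n\varphi(X)\Big|\le C(r^{-1}+\sqrt\delta). \tag{3.5}$$

*Proof.* Integrating (3.3) over $1<s<3r$ gives (3.4). By (2.4), (3.3) and the Schwarz inequality on dyadic annuli,
$$\int|x-X|\,|j|\le C(r+r^2\sqrt\delta).$$
Expand $\varphi$ about $X$ in (2.6). These two bounds control every error term except $\nabla^\perp\varphi(X)\cdot\int j$.

To control that term, multiply $\psi$ by $e^{i\theta}$ and leave $A$ unchanged. Take $\theta=P\cdot(x-X)$ on $\Omega(X,3r)$, for a constant vector $P$, cut off smoothly inside $\Omega(X,6r)$. This preserves $\sigma$, the constraint and the winding number. It changes $E$ by $P\cdot\int fj+O(r^2|P|^2)$. The change is at least $-\delta$ for every $P$, so $|\int fj|\le Cr\sqrt\delta$. Since $|(f(\rho)-f(1))j|\le Ch$, we obtain
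$$\Big|\int j\Big|\le C(1+r\sqrt\delta),$$
and (3.5) follows. ∎

Now take two such vortices, with charges $q_1,q_2$ and centers at least $10r$ apart. Let $G$ obey $|\partial^\alpha G|\le Cr^{-1-|\alpha|}$, for $|\alpha|\le4$, on the product of their discs. Applying (3.5) first in $y$, to $G$ and its first two $x$-derivatives, and then in $x$, we get
$$\iint G\,\sigma_1\sigma_2=q_1q_2\,G(X_1,X_2)+O\big(r^{-2}+r^{-1}\sqrt{\delta_1+\delta_2}\big). \tag{3.6}$$

If $n$ is stable, cut a minimizer about its center using Lemma 2. By (3.1) and (3.3), the piece has excess $O(r^{-2})$, and it satisfies the hypotheses of Lemma 5. We call it a *truncated vortex*.

**Theorem 1.** *For all $\kappa,\lambda,f,U$ as above, the winding numbers $+1$ and $-1$ are stable. In particular, quasiholes and quasielectrons of least energy exist. For every $n\neq0$, $E_n$ is a sum $\sum E_{n_i}$ over stable $n_i$ of the same sign as $n$, with $\sum n_i=n$.*

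*Proof.* Let $k$ and $l$ be stable and of opposite signs. By (3.6), the product of two truncated vortices at distance $10r$ has energy
$$E_k+E_l+\frac{\lambda q_kq_l}{10r}+O(r^{-2}).$$
Since $q_kq_l<0$, taking $r$ large gives $E_{k+l}<E_k+E_l$.

Among the decompositions $n=\sum n_i$ into nonzero integers with $\sum E_{n_i}=E_n$, choose one with the most terms. This is possible because $E_k\ge c$ for $k\neq0$. Each $n_i$ is stable, since otherwise it could be split further. No two have opposite signs, since combining them would lower the sum below $E_n$. For $n=\pm1$ there can therefore be only one term. ∎

For stable winding numbers $n_1,\dots,n_N$ we now write $q_k=-n_k/m$. The collective energy and Lagrangian are
$$W(Y)=\lambda\sum_{k<l}\frac{q_kq_l}{|Y_k-Y_l|}+\sum_kq_kV(Y_k),\qquad L=-\sum_k\pi n_k\,\epsilon_{ab}Y_{k,a}\dot Y_{k,b}-W(Y). \tag{3.7}$$
Up to an overall sign, the kinetic term is that of [3]. It remains to prove that $L$ governs the motion.

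## 4. Vortex Dynamics

### 4.1 The law of motion

The equations that follow from (3.7) are $2\pi n_k\dot Y_k=-\nabla_k^\perp W$, or
$$\kappa\,\dot Y_k=\nabla^\perp\Big(V(x)+\lambda\sum_{l\ne k}\frac{q_l}{|x-Y_l|}\Big)\Big|_{x=Y_k}. \tag{4.1}$$
We take $V(x)=R^{-1}v(x/R)$ for a fixed smooth $v$ of compact support. At separations of order $R$ the two forces are then comparable. Speeds are of order $R^{-2}$, and the natural time scale is $R^3$.

**Theorem 2.** *Fix the model, the function $v$, and stable winding numbers $n_1,\dots,n_N$. There are constants $\eta>0$ and $C_0$ with the following property.*

*Let $Y(t)$ solve (4.1) on $[0,t_*]$, with $|Y_k-Y_l|\ge R$ for $k\neq l$. Let $\gamma\ge1$, and let $u(t)$ be a solution of the field equations on $[0,t_*]$ which at $t=0$ satisfies*
$$H\le\sum_kE_{n_k}+W(Y)+\frac\gamma{R^2},\qquad \int_{\mathbb R^2\setminus\bigcup\Omega(Y_k,\gamma)}h\le\eta,\qquad \Big|\int_{\Omega(Y_k,\gamma)}\omega-2\pi n_k\Big|\le\eta. \tag{4.2}$$
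*Put $\Gamma(t)=\gamma\,e^{C_0t/R^3}$. For all $t\le t_*$ with $\Gamma(t)\le R/C_0$, there are points $X_k(t)$ such that*
$$|X_k(t)-Y_k(t)|\le C_0\,\Gamma(t), \tag{4.3}$$
$$\int_{\mathbb R^2\setminus\bigcup\Omega(X_k,s)}h\le C_0\Big(\frac1{s^2}+\frac{\Gamma(t)}{R^2}\Big)\quad\text{for all }s>0. \tag{4.4}$$
*If $\zeta$ is a fixed smooth cutoff, equal to one on $\Omega(0,1)$ and supported in $\Omega(0,2)$, then for $1\le s\le R/40$*
$$\int\zeta\Big(\frac{x-X_k}s\Big)\,\sigma=-\frac{n_k}m+O\Big(\frac1s+\frac{\sqrt{\Gamma(t)}}R\Big). \tag{4.5}$$

Initial data with $\gamma$ independent of $R$ exist. By (3.3), (3.5) and (3.6), the product of truncated vortices centered at the $Y_k(0)$, with $r=R/20$, has this property. Appendix A shows that it can be smoothed. For such data the error in (4.3) is $O(1)$ on times of order $R^3$, which is the accuracy to which (4.4) defines a center at all. The error remains $o(R)$ up to times $cR^3\log R$.

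The proof occupies the rest of this section. We put $r=R/20$, and we may assume $\gamma\le R/C_0$, so that $R$ is large. The constants $c,C$ do not depend on $R$, $\gamma$, $t$ or $C_0$.

### 4.2 Locating the vortices

Both $H$ and $W(Y)$ are conserved, so the first inequality in (4.2) holds at all times. Since $\|V\|_2=\|v\|_2$, it bounds $\int h$ by a constant $M$. Consider a time at which
$$\int_{\mathbb R^2\setminus\bigcup\Omega(Y_k,r/8)}h\le\eta,\qquad \Big|\int_{\Omega(Y_k,r/8)}\omega-2\pi n_k\Big|\le1. \tag{4.6}$$
For small $\eta$ this holds at $t=0$, by (4.2) and (2.4).

Apply Lemma 2 about the $Y_k$. By (4.6), the piece $u_k$ has winding number $n_k$. Let $\delta_k\ge0$ be its excess, and set
$$\Delta=\varepsilon_{\rm out}+\sum_k\delta_k+R^{-2}.$$
By (2.9), $|\int V\sigma_*|\le CR^{-1}\sqrt{S_*}$, which can be absorbed as in the proof of Lemma 2. Then (3.1) and the energy bound give
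$$c\Delta\le\frac{C\gamma}{R^2}+W(Y)-\lambda\sum_{k<l}\langle\sigma_k,\sigma_l\rangle-\sum_k\int V\sigma_k+CR^{-1/3}\varepsilon(r/2). \tag{4.7}$$
The three middle terms are $O(1/R)$, by (2.8) and (2.9). Hence $\Delta\le CR^{-1/3}$, and Lemma 4 provides a center $X_k$ for each $u_k$.

The total $\int h_k$ is at least a fixed $c_1>0$, because $n_k\ne0$. For small $\eta$, less than $c_1/3$ of it lies outside $\Omega(Y_k,r/8)$. By (3.3), less than $c_1/3$ lies outside $\Omega(X_k,s_1)$ for a fixed $s_1$. The two discs must meet, so $|X_k-Y_k|\le r/4$. At $t=0$, the same argument with radius $\gamma$ gives
$$|X_k(0)-Y_k(0)|\le\gamma+s_1. \tag{4.8}$$
Adding (3.3) over the pieces, we find
$$\int_{\mathbb R^2\setminus\bigcup\Omega(X_k,s)}h\le C(s^{-2}+\Delta),\qquad \varepsilon(r/2)+S_*\le C\Delta. \tag{4.9}$$

Each $u_k$ is vacuum outside $\Omega(X_k,3r)$, so Lemma 5 applies. By (3.5) and (3.6),
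$$\lambda\sum_{k<l}\langle\sigma_k,\sigma_l\rangle+\sum_k\int V\sigma_k=W(X)+O(R^{-1}\sqrt\Delta).$$
Insert this into (4.7), use $|\nabla W|\le CR^{-2}$, and absorb the terms in $\Delta$ on the left. The result is
$$\Delta\le\frac C{R^2}\Big(\gamma+\sum_k|X_k-Y_k|\Big)\le\frac CR. \tag{4.10}$$

The centers need not vary continuously in time, so we follow instead the moments
$$\xi_k=\frac1{2\pi n_k}\int(x-Y_k)\,\chi\Big(\frac{x-Y_k}r\Big)\,\omega .$$
Here $\chi$ is smooth, equal to one on $\Omega(0,4)$ and supported in $\Omega(0,5)$. Write $\omega=\sum\omega_l+\omega_*$. The pieces with $l\ne k$ do not contribute, and (3.4), (4.9) and (4.10) give
$$|\xi_k-(X_k-Y_k)|\le C(1+R\Delta)\le C. \tag{4.11}$$

### 4.3 The force on a vortex

Let $P$ be a unit vector, and use (2.7) with
$$\varphi=P\cdot(x-Y_k)\,\chi\Big(\frac{x-Y_k}r\Big).$$
The left side is $2\pi n_kP\cdot\dot\xi_k$. The field $Z$ equals $P^\perp$ on $\Omega(X_k,3r)$ and vanishes on the other discs $\Omega(X_l,3r)$. It obeys $|\nabla^pZ|\le CR^{-p}$. We estimate the terms on the right in turn.

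Since $\partial_t\varphi=-\dot Y_k\cdot\nabla\varphi$ and $|\dot Y_k|\le CR^{-2}$, equation (4.1) gives
$$\int\omega\,\partial_t\varphi=-2\pi n_kP\cdot\dot Y_k+O(\Delta/R^2)=-P^\perp\cdot\nabla_kW(Y)+O(\Delta/R^2).$$

The stress term is $O(\Delta/R)$, because $|\Pi|\le Ch$ and $\nabla Z$ vanishes inside all the cutting circles.

For the applied potential, use (3.5) on $\sigma_k$ and (2.9) on $\sigma_*$. Since $\Delta\ge R^{-2}$, this gives
$$\int\sigma\,Z\cdot\nabla V=q_k\,P^\perp\cdot\nabla V(X_k)+O(\Delta/R).$$

By antisymmetry, the Coulomb force term equals $\frac\lambda2Q_G(F,F)$, where
$$G(x,y)=\big(Z(x)-Z(y)\big)\cdot\nabla_x\frac1{|x-y|}.$$
Split $1/|x|$ into a smooth function and a function supported in the unit disc. Using only $|\nabla Z|\le C/R$, one sees that $RG$ is of Coulomb type with constants independent of $R$. Now expand $F=\sum F_l+F_*$.

- The self-forces $Q_G(F_l,F_l)$ vanish, because $Z$ is constant on the support of each $F_l$. The terms between two pieces other than the $k$th vanish as well.
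- For $l\ne k$, (3.6) applied to $RG$ gives $Q_G(F_k,F_l)=q_kq_l\,P^\perp\cdot\nabla_{X_k}|X_k-X_l|^{-1}+O(\Delta/R)$.
- The part of $F_l$ inside $\Omega(Y_l,r/2)$ is at distance at least $r/2$ from the support of $F_*$, and the rest has size $C\Delta$. So (2.8) gives $|Q_G(F_l,F_*)|\le CR^{-2}\sqrt\Delta+C\Delta/R\le C\Delta/R$.
- By (2.8) again, $|Q_G(F_*,F_*)|\le C\Delta/R$.

Adding all the contributions,
$$2\pi n_k\,P\cdot\dot\xi_k=P^\perp\cdot\big[\nabla_kW(X)-\nabla_kW(Y)\big]+O(\Delta/R).$$
The second derivatives of $W$ are $O(R^{-3})$. With (4.10) and (4.11) we conclude that
$$|\dot\xi_k|\le\frac C{R^3}\Big(\gamma+\sum_l|\xi_l|\Big). \tag{4.12}$$

### 4.4 Closing the estimate

Let $[0,t_1]$ be the largest interval, within the range stated in the theorem, on which (4.6) holds. By (4.8) and (4.11), $|\xi_k(0)|\le C\gamma$. Gronwall's inequality applied to (4.12) then gives, on $[0,t_1]$,
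$$|X_k-Y_k|\le C_1\gamma\,e^{C_1t/R^3},\qquad \Delta\le C_1R^{-2}\gamma\,e^{C_1t/R^3},$$
with $C_1$ independent of $C_0$.

Choose $C_0$ much larger than $C_1$. Then $|X_k-Y_k|\le r/16$ at $t_1$. By (4.9), (4.10) and $\int\omega_k=2\pi n_k$, both left sides in (4.6) are $O(1/R)$ at that time. They are continuous in $t$, so $t_1$ must be the end of the range.

This proves (4.3), and (4.4) follows from (4.9). For (4.5), apply (2.6) to the cutoff. It is supported where $u=u_k$ up to a region with $\int h\le C\Delta$. The vorticity term is therefore $2\pi n_k+O(s^{-2}+\Delta)$, and by (2.4) and (4.9) the current term is $O(s^{-1}+\sqrt\Delta)$. ∎

## 5. Multiply Wound Vortices

The action of [3] allows arbitrary winding numbers, while Theorem 2 requires them to be stable. We show that stable values above one occur. Binding of like vortices on the type I side of self-duality is expected on physical grounds [6,16].

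**Proposition.** *In the standard model with $g<\kappa$, given any $n_0\geq1$, some $n>n_0$ is stable whenever $\lambda$ is sufficiently small.*

*Proof.* Let $T=\frac12\int|D\psi|^2$, and consider winding number $k>0$. The formula for $\omega$ gives $2\pi k\le2T+\kappa\int\sigma^2$. Hence
$$T+\frac g2\int\sigma^2\ge\frac{\pi gk}\kappa+\Big(1-\frac g\kappa\Big)T .$$
At bounded local energy, $T$ cannot tend to zero. If it did, the Gagliardo–Nirenberg inequality for $|\psi|-1$ would give $\|\sigma\|_4\to0$, contradicting Lemma 3. So $E_k\ge\pi gk/\kappa+c$ for $1\le k\le n_0$, with $c>0$ independent of $\lambda$.

Suppose that no $n>n_0$ is stable. Then Theorem 1 gives
$$E_n\ge\frac{\pi gn}\kappa+\frac{cn}{n_0}\qquad\text{for all }n>0 .$$

Now use (3.2) with $\phi=0$ on a disc of radius $O(\sqrt n)$, rising linearly to one across a layer of unit width. By (2.1) the velocity $n/|x|-A_\vartheta$ is bounded in the layer and vanishes outside it, so $T\le C\sqrt n$. Also $\int\sigma^2\le\int|\sigma|=2\pi n/\kappa$. Thus
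$$E_n\le\frac{\pi gn}\kappa+C\sqrt n+\lambda C_n .$$
The two bounds are incompatible if we take first $n$ large and then $\lambda$ small. ∎

## 6. Discussion and Conclusions

We have shown that separated vortices of the Chern–Simons Ginzburg–Landau theory obey the first order action (3.7), with charges fixed at $-n/m$. The stiffness $f$ and the potential $U$ determine the core energies and which higher winding numbers are stable, but they do not appear in the law of motion. In particular, the tuning of the stiffness imposed in [3] is not needed once flux is attached.

Two features of [3] have counterparts here. A parabolic $V$, in the region visited by the vortices, produces the term $\sum n_k|Y_k|^2$ of their action. By (4.1) it carries all vortices around in the same sense, whatever their winding. Also, since (3.7) has their kinetic term, it has second-class constraints of the same form, and their lowest Landau level quantization can be applied to it. The logarithmic interaction has no counterpart, because the statistical field screens the circulating current. Our theorems do not concern the unscreened model of [3] itself.

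The results have limits. They are statements about the classical field equations, so they do not determine the statistics, which enter the collective action as a total derivative. The number of vortices is fixed, and the constants are not explicit, since Lemma 4 uses compactness. For the standard model we construct the solutions to which Theorem 2 applies. For other $f$ and $U$ the theorem holds for as long as a solution exists, and we have not proved existence. A version uniform in $N$ would be the natural next step toward a description of the hierarchy.

## Appendix A. The Cauchy Problem

We treat the standard model by the energy method and the Brezis–Gallouet inequality [17]. Demoulini [18] used this approach for the contact interaction on closed surfaces.

Let $(\hat\psi,\hat A)$ be a smooth configuration of the form (3.2). We show that every configuration $(\hat\psi+w,\hat A+a)$ with $w\in H^2$ and $a\in H^3$ generates a global solution in the sense of Sec. 2.2.

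**Local existence.** Put
$$\alpha=A_0-\Phi,\qquad \mathcal G=\kappa j^\perp+\nabla\Phi,\qquad \Lambda=(1-\nabla^2)^{-1}.$$
The equations become
$$i(\partial_t-i\alpha)\psi=-\tfrac12D^2\psi+g\sigma\psi,\qquad \partial_tA=\nabla\alpha+\mathcal G .$$
Choose the gauge $\alpha=\Lambda\operatorname{div}\mathcal G$. Since $\operatorname{curl}\mathcal G=\kappa\operatorname{div}j=-\kappa\,\partial_t\sigma$, the second equation is equivalent to $\partial_tb=\Lambda\mathcal G$, where $b=a-\kappa\nabla^\perp\Lambda\sigma$. So we must solve
$$\partial_tw=\tfrac i2\nabla^2w+A\cdot\nabla w+\mathcal R(w,b),\qquad \partial_tb=\Lambda\mathcal G(w,b),$$
with
$$i\mathcal R=\tfrac i2(\operatorname{div}A)w+\tfrac12|A|^2w-\tfrac12D^2\hat\psi+(g\sigma-\alpha)\psi .$$

For $(w,b)\in H^2\times H^3$ we have $\sigma,\alpha\in H^2$, $\mathcal G\in H^1$ and $a\in H^3$. The map $(\mathcal R,\Lambda\mathcal G)$ therefore takes bounded sets of $H^2\times H^3$ to bounded sets of the same space. On such sets it is Lipschitz in the $H^1\times H^2$ norm, because multiplication maps $H^2\times H^1$ to $H^1$ and $H^1\times H^1$ to $L^2$.

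As $A$ is real, the linear equation for $w$ has $H^1$ and $H^2$ energy estimates, with constants controlled by $\|a\|_{H^3}$. For short times the usual iteration is thus bounded in $H^2\times H^3$ and contracts in $H^1\times H^2$. It yields a unique solution, continuous in $H^2\times H^3$, which extends as long as that norm stays bounded.

The constraint propagates because $\partial_tB=-\kappa\,\partial_t\sigma$. The local energy changes at the rate $-\int j\cdot\nabla\Phi$, and the rest of $H$ changes at the opposite rate. The computation leading to (2.7) is valid in distributions at this regularity.

**Global existence.** Conservation of $H$ bounds $\int h$. Let
$$\phi=(\partial_t-i\alpha)\psi,\qquad \mathcal Y=2+\|\phi\|_2,\qquad \mathcal P=1+\|\psi\|_\infty,\qquad \mathcal S^2=\sum_{a,b}\|D_aD_b\psi\|_2^2 .$$
The diamagnetic and Ladyzhenskaya inequalities give $\|D\psi\|_4^2\le C\mathcal S$ and $\|\sigma\|_4^2\le C\mathcal P$. Integration by parts gives
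$$\mathcal S^2\le C\big(\|D^2\psi\|_2^2+\|B\|_2\|D\psi\|_4^2+\|B\psi\|_2^2\big),$$
so $\mathcal S\le C(\mathcal Y+\mathcal P)$. We also use the inequality [17]
$$\|\nu\|_\infty^2\le C\log(2+\|\nabla\nu\|_4),$$
valid on bounded sets of $H^1(\mathbb R^2)$, with $\nu=|\psi|-1$. Together these give $\mathcal S\le C\mathcal Y$ and $\mathcal P^2\le C\log\mathcal Y$.

Differentiating the Schrödinger equation,
$$i(\partial_t-i\alpha)\phi=\big(-\tfrac12D^2+g\sigma\big)\phi+g(\partial_t\sigma)\psi+i\,\mathcal G\cdot D\psi+\tfrac i2(\operatorname{div}\mathcal G)\psi .$$
The homogeneous part generates a unitary evolution on $L^2$. In the source terms,
$$\partial_t\sigma=2\operatorname{Re}\bar\psi\phi,\qquad \operatorname{div}\mathcal G=-\kappa(\omega+\kappa\sigma)+\nabla^2\Phi,$$
$$\|\nabla^2\Phi\|_2+\|\nabla\Phi\|_4^2\le C\mathcal P .$$
The source therefore has $L^2$ norm at most $C\mathcal P^2\mathcal Y\le C\mathcal Y\log\mathcal Y$, and $\mathcal Y$ is bounded on bounded time intervals.

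This bounds $\mathcal G$ in $H^1$ and $\sigma$ in $H^2$, and hence $b$ and $a$ in $H^3$. Then $\partial_tw=\phi+i\alpha\psi$ bounds $w$ in $L^2$, and the bound on $D^2\psi$ bounds $w$ in $H^2$. So the solution is global.

**Smoothing the data.** A configuration which is vacuum outside a disc can be gauged so that $w$ and $a$ lie in $H^1$ and have compact support. Mollify them. The defect $\operatorname{curl}A+\kappa\sigma$ is then smooth, supported in a fixed disc, and small in $L^2$. Make its integral zero by a small smooth change of $|\psi|$ in the vacuum region. Its Biot–Savart field then lies in every $H^s$ and is small in $H^1$. Subtracting this field from $A$ restores (2.1). The resulting data belong to the class above, and they approximate the original $H$, as well as $h$ and $\omega$ in $L^1$, as closely as we wish.
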